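\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\swapnumbers
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{construction}[theorem]{Theorem-Construction}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\infl}{inf}
\DeclareMathOperator*{\colim}{colim}

\title[Equivariant elliptic and Barsotti-Tate spectra]{Equivariant elliptic and Barsotti-Tate spectra over $\Z/p^r$: A short construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
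We give a short proof of the theorem of Hu, Kriz and Somberg that the $\Z/p^r$-equivariant formal group laws of the Weierstrass curve, and of universal deformations of one-dimensional $p$-divisible groups, come from complex-oriented ring spectra ($E_\infty$ in the second case). We use neither equivariant cobordism nor spectral algebraic geometry.
\end{abstract}

\maketitle

\section{Introduction}

A complex orientation of a ring spectrum produces a formal group law, and two classical theorems go in the opposite direction. Landweber's theorem \cite{land} realizes many formal group laws, among them that of the Weierstrass curve, by commutative ring spectra. The Goerss-Hopkins-Miller theorem \cite{gh} realizes the Lubin-Tate laws by $E_\infty$-ring spectra, the Morava $E$-theories.

\vspace{3mm}
For a finite abelian group $A$, the corresponding algebraic objects are the $A$-equivariant formal group laws of Cole, Greenlees and Kriz \cite{cgk}. Strickland \cite{strick} showed how to obtain them from a one-dimensional group $\GG$. One extends scalars to the scheme $\Hom(A^*,\GG)$, where $A^*$ is the character group, and completes $\GG$ along the tautological sections. For $A=\Z/p^r$, the new base is the torsion subgroup $\GG[p^r]$.

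\vspace{3mm}
Hu, Kriz and Somberg \cite[Theorem 8]{hks} realized two families of such laws by complex-oriented genuine $\Z/p^r$-equivariant spectra. For the Weierstrass curve $C$ over $\Z[1/6][g_2,g_3][\Delta^{-1}]$ and $p>3$, their theorem gives a commutative ring spectrum with coefficients $\cO_{C[p^r]}[u^{\pm1}]$. For the universal deformation $\widetilde G$ of a one-dimensional $p$-divisible group over a perfect field, it gives an $E_\infty$-ring spectrum with coefficients $\cO_{\widetilde G[p^r]}[u^{\pm1}]$, called Barsotti-Tate cohomology. Their spectra are homotopy limits of staircase diagrams indexed by the subgroups of $\Z/p^r$. The argument draws on Goerss-Hopkins obstruction theory and on calculations of equivariant cobordism.

\vspace{3mm}
Our purpose is to deduce both halves of this theorem directly from the two non-equivariant theorems above. In the elliptic case, we glue cohomology groups instead of spectra. The theory for $\Z/p^r$ is one fiber product, of Borel cohomology with a base change of the theory for $\Z/p^{r-1}$. It is exact because multiplication by $p$ on $C$ is flat. We then show that the representing spectrum is a telescope of finite spectra with even cells, which yields the ring structure. In the Barsotti-Tate case, there is no gluing and no induction. We apply to Morava $E$-theory the right adjoints of certain explicit symmetric monoidal functors and take a limit, so the result is automatically an $E_\infty$-ring. In both cases, a one-line formula for the Chern class of a line bundle gives the orientation and identifies the equivariant formal group law.

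\vspace{3mm}
There are by now other routes to these spectra, through theories of much wider scope. Barsotti-Tate cohomology can be reached by combining Lurie's oriented deformation rings \cite{ell2}, his tempered cohomology \cite{ell3}, and its genuine refinement by Gepner, Linskens and Pol \cite{glp}. Equivariant elliptic cohomology is built from oriented spectral elliptic curves by Gepner and Meier \cite{gm}; see also the general framework of Linskens, Meier and Neugebauer \cite{lmn}. Li \cite{li} recently proved an equivariant Landweber exact functor theorem and verified its hypotheses for elliptic curves. That work rests on Hausmann's theorem that equivariant cobordism carries the universal law \cite{haus}, and on its study by Hausmann and Meier \cite{hm}. None of these results is used here. What we need from equivariant homotopy theory is the formal properties of geometric fixed points, Brown representability, and the cohomology of projective spaces.

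Several of our ideas have earlier sources. The fiber product is an algebraic form of the Tate square \cite{grm}, which is also the starting point of \cite{hks}. Gluing elliptic cohomology from the Borel cohomology groups of fixed point sets goes back, over $\CC$, to Grojnowski \cite{groj}, and our commutative algebra is that of formal gluing \cite{bela}. The use of even cells to exclude phantom maps follows Hovey and Strickland \cite[Section 2]{hs}. The work closest to our Barsotti-Tate construction is Stapleton's \cite{stap}. He introduced, following ideas of Ganter and Rezk, the twisted fixed point spaces which we use, and related their cohomology to extensions of $p$-divisible groups with constant \'etale part. Huan's quasi-theories \cite{huan} are of the same kind. What we add is the passage to a genuine $E_\infty$-ring, its orientation, and the descent to an arbitrary \'etale part.

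\vspace{3mm}
Section \ref{schern} contains the criterion by which we recognize the equivariant formal group laws. Section \ref{salg} collects the algebra of the Weierstrass curve. We construct the elliptic theory in Section \ref{sglue} and its ring spectrum in Section \ref{sring} (Theorem \ref{tell}). Section \ref{sdef} recalls the deformations of $p$-divisible groups, and Section \ref{sbt} constructs Barsotti-Tate cohomology (Theorem \ref{tbt}). Theorems \ref{tell} and \ref{tbt} together are \cite[Theorem 8]{hks}.

\section{Chern classes. Recognizing the equivariant formal group law}\label{schern}

Let $A=\Z/p^r$, let $\lambda$ be a generator of $A^*$, and let $A_j\subseteq A$ be the subgroup of order $p^j$. All $A$-spectra are genuine, and ``finite'' means compact. A commutative ring spectrum is a commutative monoid in the homotopy category. An $E_\infty$-ring is a commutative algebra in the $\infty$-category $\mathrm{Sp}^A$ of $A$-spectra; as in \cite{hks}, no norms are involved. A multiplicative cohomology theory has unital, associative and commutative external products. Cohomology of spaces is unreduced, while representation spheres $S^V$ are regarded as spectra. The letter $u$ denotes a unit of degree $2$.

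The geometric fixed point functor $\Phi^H:\mathrm{Sp}^A\to\mathrm{Sp}^{A/H}$ is symmetric monoidal and preserves colimits and finite spectra. It extends the functor $X\mapsto X^H$ on spaces, and is left inverse to the inflation functor $\infl$. For $r\geq1$, put $\bar A=A/A_1$ and $\Phi=\Phi^{A_1}$. There is a cofiber sequence $EA_+\to S^0\to S^{\infty\lambda}$, and $\Phi$ induces an isomorphism
\begin{equation}\label{egeom}
[X,S^{\infty\lambda}\wedge Y]^A\cong[\Phi X,\Phi Y]^{\bar A}.
\end{equation}
See \cite[II.9]{lms} and \cite[Section 6]{mnn} for these facts.

\vspace{3mm}
Both of our examples have the following shape. We are given a commutative formal group scheme $\GG=\Spf\cO$ over a ring $R$, not necessarily connected, and a generator $z\in\cO$ of the ideal of the zero section. The topology of $\cO$ is defined by the powers of $[p^r]^*z$, and
$$S_r=\cO/([p^r]^*z)=\cO_{\GG[p^r]}$$
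is finite and flat over $R$. Let $\xi\in\GG(S_r)$ be the tautological point, and define $\phi:A^*\to\GG(S_r)$ by $\phi(\lambda^a)=a\xi$. Let $z_\alpha\in\cO\otimes_RS_r$ be the function $Q\mapsto z(Q-\phi(\alpha))$. The {\em equivariant formal group law of $(\GG,z)$} is the $S_r$-algebra
\begin{equation}\label{efgl}
(\cO\otimes_RS_r)^\wedge_{(\prod_{\alpha\in A^*}z_\alpha)},
\end{equation}
with the coproduct of $\GG$, the sections $\phi(\alpha)$, and the coordinate $z$.

Let $h$ be a multiplicative cohomology theory on finite $A$-spectra with coefficients $S_r[u^{\pm1}]$. A {\em Chern class} for $h$ assigns a point $c(L)\in\GG(h^0(X))$, naturally, to every equivariant complex line bundle $L$ on a finite $A$-CW complex $X$, subject to two conditions. We write $\gamma$ for the tautological bundle on a projective space.

\begin{itemize}
\item[(C1)] We have $c(L\otimes L')=c(L)+c(L')$, and $c(\lambda)=\xi$ over a point.
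\item[(C2)] For $\alpha\in A^*$, identify $\PP(1\oplus\alpha)$, based at $\PP(1)$, with $S^\alpha$. Then multiplication by the reduced class $\theta_\alpha=z(c(\gamma))$ is an isomorphism $h^*(X)\to h^*(X\wedge S^\alpha)$ for every finite $A$-spectrum $X$.
\end{itemize}

\begin{lemma}\label{lrec}
Let $\cE$ be a commutative $A$-ring spectrum with coefficients $S_r[u^{\pm1}]$ which has a Chern class. Then $\cE$ is complex-oriented, with equivariant formal group law \eqref{efgl}.
\end{lemma}

\begin{proof}
The classes $z(c(\gamma))\in\cE^0(\PP(V))$ are compatible as the representation $V$ grows. By the Milnor sequence, they come from a class on $\CC P^\infty_A=\colim\PP(V)$. Condition (C2) says that this class is an orientation in the sense of \cite{cgk}.

Let $e_\alpha=z(c(\gamma\otimes\alpha^{-1}))$ be the Euler class of $\gamma\otimes\alpha^{-1}$, and let $V=\alpha_1\oplus\dots\oplus\alpha_d$. By Cole's theorem \cite[Section 4]{cgk}, $\cE^*(\PP(V))$ is free over the coefficients on
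$$1,\quad e_{\alpha_1},\quad\dots,\quad e_{\alpha_1}\cdots e_{\alpha_{d-1}},$$
the product $e_{\alpha_1}\cdots e_{\alpha_d}$ is zero there, and $\cE^*(\CC P^\infty_A)=\lim_V\cE^*(\PP(V))$. The point $c(\gamma)$ gives a homomorphism $\cO\otimes_RS_r\to\cE^0(\PP(V))$, which sends $z_\alpha$ to $e_\alpha$ by (C1). We get a map
$$(\cO\otimes_RS_r)/(z_{\alpha_1}\cdots z_{\alpha_d})\longrightarrow\cE^0(\PP(V)).$$
Since $(\cO\otimes_RS_r)/(z_\alpha)=S_r$, the source is spanned by the products $z_{\alpha_1}\cdots z_{\alpha_i}$ with $0\leq i<d$. These map to a basis, so the map is an isomorphism. In the limit, \eqref{efgl} is identified with $\cE^0(\CC P^\infty_A)$. The coproducts and the sections correspond by (C1).
\end{proof}

\noindent
{\bf Comment:} Any other coordinate on \eqref{efgl} is a unit multiple of $z$, and hence is again an orientation. The choice of $z$ is therefore immaterial.

\vspace{3mm}
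In a multiplicative theory, a class on a finite $A$-CW complex which vanishes on the $0$-skeleton is nilpotent. Since $L^{p^r}$ is trivial over every orbit, it follows that
\begin{equation}\label{enil}
\parbox{4.2in}{a characteristic class of line bundles which vanishes on trivial bundles is nilpotent on $L^{p^r}$.}
\end{equation}
This will ensure that our Chern classes are continuous on $\cO$.

\section{The $p$-power torsion of the Weierstrass curve}\label{salg}

In this section and the next two, $p>3$ and $R=\Z[1/6][g_2,g_3][\Delta^{-1}]$, where $\Delta=g_2^3-27g_3^2$. Let $C$ be the elliptic curve $y^2=4x^3-g_2x-g_3$ over $R$. The division polynomials
$$\psi_2=y,\qquad\psi_3=3x^4-\tfrac32g_2x^2-3g_3x-\tfrac1{16}g_2^2$$
have divisors $C[2]-4[0]$ and $C[3]-9[0]$. Hence
$$z=\psi_3/\psi_2^3$$
generates the ideal of the zero section on the complement of the non-zero $2$-torsion and $3$-torsion. This open set is affine and contains every $C[p^j]$.

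We take $\GG$ to be the formal completion of $C$ along $C[p^r]$. Its points in an $R$-algebra are the points $Q$ of $C$ such that $p^rQ=0$ modulo nilpotents. Then \eqref{efgl} is the equivariant formal group law which Strickland \cite[Section 7]{strick} associates with $C$. Put $S_j=\cO_{C[p^j]}$, and let $\widehat S_j=R[[z]]/[p^j]z$ be its completion at $z$. For $j\leq r$, the ring $S_j$ is a quotient of $S_r$.

\begin{lemma}\label{lalg}
(i) The map $[p]^*:S_{r-1}\to S_r$ is flat, and $S_{j-1}\otimes_{S_{r-1}}S_r=S_j$ for $1\leq j\leq r$.

(ii) The map $S_r\to\widehat S_r$ is flat, and for $j\leq r$ we have
$$S_j\otimes_{S_r}\widehat S_r=\widehat S_j,\qquad S_j=\widehat S_j\times_{\widehat S_j[z^{-1}]}S_j[z^{-1}].$$
\end{lemma}

\begin{proof}
The map $[p]:C\to C$ is finite and flat \cite[Theorem 2.3.1]{km}, and the preimage of $C[p^{j-1}]$ is $C[p^j]$. This gives (i). The first two claims of (ii) hold because $S_r$ is Noetherian. Finally, the kernel and cokernel of $S_j\to S_j[z^{-1}]$ are $z$-power torsion, so the flat extension of scalars to $\widehat S_j$ does not change them. This gives the fiber product.
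\end{proof}

The formal group law of $C$ in the coordinate $z$ satisfies Landweber's criterion. Indeed, for a prime $\ell>3$, the rings $R$ and $R/\ell$ are domains, the Hasse invariant $v_1$ is non-zero in $R/\ell$, and $v_2$ is a unit modulo $(\ell,v_1)$. We obtain a non-equivariant commutative ring spectrum $\cE_0$ with this formal group law, such that
\begin{equation}\label{eland}
\cE_0^*(Y)=MU^*(Y)\otimes_{MU^*}R[u^{\pm1}]
\end{equation}
for finite $Y$ (see \cite{land} and \cite[Section 2]{hs}).

\section{The elliptic theory on finite $\Z/p^r$-spectra}\label{sglue}

Let $b_r^*(X)=\cE_0^*(X_{hA})$ be Borel cohomology. Since $[p^j]z$ is not a zero divisor in $R[[z]]$, the Gysin sequence gives $b_r^*(A/A_j)=\widehat S_j[u^{\pm1}]$, where $z$ is the Euler class of $\lambda$. A line bundle $L$ on a finite $A$-CW complex $X$ determines a map $R[[z]]=\cE_0^0(\CC P^\infty)\to b_r^0(X)$, and hence a point $c_1(L)$ of $C$. This point is additive in $L$, and lies in $\GG(b_r^0(X))$ by \eqref{enil}.

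\begin{construction}\label{tglue}
For every $r\geq0$, there are a multiplicative cohomology theory $h_r$ on finite $\Z/p^r$-spectra and a multiplicative transformation $\beta:h_r\to b_r$ with the following properties.
\begin{itemize}
\item[(a)] The coefficients of $h_r$ are $S_r[u^{\pm1}]$, and $h_r^*(A/A_j)=S_j[u^{\pm1}]$ as an algebra over them. On orbits, $\beta$ is the completion map.
\item[(b)] For finite non-equivariant spectra $Y$, the pullback map $\cE_0^*(Y)\to b_r^*(\infl Y)$ lifts naturally to $h_r^*(\infl Y)$.
\item[(c)] The theory $h_r$ has a Chern class $c$ with $\beta(c(L))=c_1(L)$.
\end{itemize}
\end{construction}

\begin{proof}
For $r=0$, take $h_0=b_0=\cE_0^*$ and $c=c_1$. Let $r\geq1$, and use $\lambda^p$ as the generator of $\bar A^*$. Put
$$g^*(X)=h_{r-1}^*(\Phi X)\otimes_{S_{r-1}}S_r[z^{-1}],\qquad t^*(X)=b_r^*(X)[z^{-1}].$$
These are multiplicative cohomology theories, the first by Lemma \ref{lalg}(i). The Thom isomorphism gives
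\begin{equation}\label{etate}
t^0(X)=\colim_nb_r^0(S^{-n\lambda}\wedge X)=[X,S^{\infty\lambda}\wedge B]^A,
\end{equation}
where $B$ is the $A$-spectrum representing Borel cohomology. By \eqref{egeom}, $t^*(X)$ therefore depends only on $\Phi X$. Thus we have a multiplicative transformation
$$h_{r-1}^*(\Phi X)\xrightarrow{\ \beta\ }b_{r-1}^*(\Phi X)\to b_r^*(\infl\Phi X)\to t^*(\infl\Phi X)\cong t^*(X).$$
On coefficients, the second arrow sends $z$ to the Euler class $[p]z$ of $\lambda^p$. So the composite is linear over $[p]^*:S_{r-1}\to S_r$, and extends to an $S_r$-linear multiplicative transformation $\delta:g\to t$. We define
\begin{equation}\label{edef}
h_r^*(X)=b_r^*(X)\times_{t^*(X)}g^*(X),
\end{equation}
and let $\beta$ be the first projection.

On the orbit $A/A_j$, Lemma \ref{lalg}(i) shows that $\delta$ is the natural map
$$S_j[z^{-1}][u^{\pm1}]\to\widehat S_j[z^{-1}][u^{\pm1}],$$
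both sides being zero for $j=0$. Lemma \ref{lalg}(ii) now gives (a). It also shows that $g^*(X)\otimes_{S_r}\widehat S_r\to t^*(X)$ is a map of cohomology theories which is bijective on orbits, and hence on all finite $X$.

Consequently, $t^*(X)$ is additively generated by the elements $s\,\delta(v)$ with $s\in\widehat S_r$ and $v\in g^*(X)$. Given such an element, choose $n$ so that $z^n\delta(v)$ comes from $b_r^*(X)$, and write $s=s_0+z^ns_1$ with $s_0\in S_r$ and $s_1\in\widehat S_r$. Then
$$s\,\delta(v)=\delta(s_0v)+s_1z^n\delta(v).$$
This proves surjectivity in the sequence
\begin{equation}\label{eses}
0\to h_r^*(X)\to b_r^*(X)\oplus g^*(X)\to t^*(X)\to0,
\end{equation}
which is therefore exact. The kernel of a surjection of exact complexes is exact, so $h_r$ is a cohomology theory.

For (b), pair the pullback map with the composite
$$\cE_0^*(Y)\to h_{r-1}^*(\infl Y)\to g^*(\infl Y).$$
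The two agree in $t^*(\infl Y)$, by (b) for $r-1$.

For (c), let $L$ be a line bundle on $X$. The space $X^{A_1}$ is a disjoint union of open and closed $A$-subspaces, on each of which $A_1$ acts on $L$ through a single character $\lambda^a|_{A_1}$. There, $L\otimes\lambda^{-a}$ is an $\bar A$-bundle. Using the Chern class of $h_{r-1}$, we put
\begin{equation}\label{ecell}
c'(L)=c(L\otimes\lambda^{-a})+a\xi\ \in\ \GG(g^0(X)).
\end{equation}
This does not depend on the choice of $a$, because $c(\lambda^p)$ maps to $p\xi$. Hence $c'$ is natural and satisfies (C1). In $t^0(X)=t^0(X^{A_1})$, the point $c'(L)$ becomes $c_1(L\otimes\lambda^{-a})+ac_1(\lambda)=c_1(L)$. Since $\GG$ is an affine formal scheme, the pair $(c_1(L),c'(L))$ is a point $c(L)$ with values in the fiber product \eqref{edef}. It satisfies (C1).

By \eqref{eses}, it suffices to check (C2) for $b_r$, $t$ and $g$. For the first two, it is the ordinary Thom isomorphism. For $g$, it holds by induction if $\alpha$ is trivial on $A_1$. Otherwise, $\alpha=\lambda^a$ with $p\nmid a$. Then $\Phi S^\alpha=S^0$, and $\theta_\alpha$ acts by $z(a\xi)$. Multiplication by $a$ is an automorphism of the group scheme $C[p^r]$, so $z(a\xi)$ and $z=z(\xi)$ generate the same ideal of $S_r$. Thus $z(a\xi)$ acts invertibly on $g$.
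\end{proof}

\section{Even cells. The elliptic ring spectrum}\label{sring}

The homotopy category of finite $A$-spectra is essentially countable. By the Brown-Adams theorem (see \cite{neeman} or \cite[Section 4.1]{hps}), every cohomology theory on it is represented by an $A$-spectrum, and every natural transformation is induced by a map. Let $\cE_r$ represent $h_r$. To transfer the product to $\cE_r$, we must exclude phantom maps.

Call a finite $A$-spectrum {\em even} if it can be built by finitely many extensions from spheres $S^V$, with $V$ a virtual complex representation. Even spectra are closed under finite wedges, smash products and inflation.

\begin{lemma}\label{leven}
Every map $v:X\to\cE_r$ from a finite $A$-spectrum factors through an even one. Consequently, $\cE_r$ is the telescope of a sequence of even finite $A$-spectra.
\end{lemma}

\begin{proof}
We first deduce the second claim from the first. The homotopy groups of $\cE_r$ are countable, so it is the telescope of a sequence of finite spectra $X_n$. Each $X_n\to\cE_r$ factors through an even $K$, and $K\to\cE_r$ factors through some $X_m$. For large $m$, the composite $X_n\to K\to X_m$ is the map in the sequence. Interleaving gives a telescope of even spectra.

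For $r=0$, the first claim follows from \eqref{eland}, since $MU$ is a union of finite spectra with even cells. Let $r\geq1$. Property (b) gives a map $\cE_0\to(\cE_r)^A$. Its adjoint $\iota:\infl\cE_0\to\cE_r$ is a non-equivariant equivalence, by (a) for $j=0$. So $EA_+\wedge\iota$ is an equivalence.

The image of $v$ in $g^0(X)$ is a finite sum $\sum v_i\otimes s_i$ with $v_i\in h_{r-1}^0(\Phi X)$. By induction, all the $v_i$ are pulled back along one map $\Phi X\to K$ with $K$ even. By \eqref{egeom} and the finiteness of $X$, this map is obtained by applying $\Phi$ to a map
$$X\to K''=S^{n\lambda}\wedge\infl K$$
for some $n$. Let $Z$ be the fiber of $X\to K''$. Then $v|_Z$ has image zero in $g^0(Z)$, and hence in $t^0(Z)$. By \eqref{etate}, both components of $v$ in \eqref{edef} vanish on $S^{-m\lambda}\wedge Z$ for large $m$. In other words, the composite $Z\to\cE_r\to S^{\infty\lambda}\wedge\cE_r$ is null.

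It follows that $v|_Z$ lifts to $EA_+\wedge\cE_r\simeq EA_+\wedge\infl\cE_0$, and so factors through $\iota$. By the case $r=0$, the spectrum $\infl\cE_0$ is a telescope of even spectra. Thus $v|_Z$ factors through an even $K'$, and $v$ extends over the homotopy pushout of $X\leftarrow Z\to K'$. This pushout is an extension of $K''$ by $K'$, so it is even.
\end{proof}

\begin{theorem}\label{tell}
For $p>3$ and every $r$, the $\Z/p^r$-spectrum $\cE_r$ is a complex-oriented commutative ring spectrum with coefficients $\cO_{C[p^r]}[u^{\pm1}]$. Its equivariant formal group law is Strickland's law of the curve $C$.
\end{theorem}

\begin{proof}
Write $\cE_r$ as a telescope of even spectra $K_n$, with structure maps $v_n\in h_r^0(K_n)$. By (a) and (C2), the theory $h_r$ vanishes in odd degrees on every even spectrum. So the Milnor sequence gives
\begin{equation}\label{emil}
[\cE_r^{\wedge d},\cE_r]^A=\lim_nh_r^0(K_n^{\wedge d})\qquad(d\geq1).
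\end{equation}
Let $\mu:\cE_r\wedge\cE_r\to\cE_r$ correspond to the external products $v_n\times v_n$. Every map from a finite spectrum to $\cE_r$ factors through some $v_n$, so $\mu$ induces the product of $h_r$. That product is unital, commutative and associative. By \eqref{emil} for $d=1,2,3$, so is $\mu$. Now apply Lemma \ref{lrec} to the Chern class in (c).
\end{proof}

\section{Deformations of $p$-divisible groups}\label{sdef}

From now on, $p$ is any prime and $k$ is a perfect field of characteristic $p$. Let $G=G_0\times G_{et}$ be a $p$-divisible group over $k$ whose formal part $G_0$ has dimension one. Let $F$ be the universal deformation of $G_0$, over the Lubin-Tate ring $R_0$. Let $\widetilde G$ be the universal deformation of $G$. Its base $R$ is a power series ring over $R_0$ \cite[Theorem 7.1.3]{bl}.

We take $\GG\subset\widetilde G$ to be the preimage of $G_{et}[p^r]$. The map $[p^r]:\GG\to F$ is finite and flat, so the ring $\cO$ of $\GG$ is finite and flat over a power series ring in one variable over $R$. Let $z\in\cO$ be any generator of the ideal of the zero section. For example, one can take a coordinate on $F$, extended by $1$ on the other components. We are then in the situation of Section \ref{schern}. The law \eqref{efgl} is that of \cite[Theorem-Construction 5]{hks}, where $\GG$ is called $G''$. (The tensor product there is understood to be completed at $\prod z_\alpha$, as the axioms require and as in the example in \cite[Section 8]{hks}.)

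Let $T$ be the Tate module of $G_{et}$. For $N\geq0$, consider the finite Galois modules
$$M'=T/p^NT\ \subseteq\ M=p^{-r}T/p^NT,\qquad M/M'=G_{et}[p^r].$$
We also regard them as finite \'etale group schemes over the Witt ring $W(k)$. Let $R_N$ be the finite $R_0$-algebra classifying homomorphisms $w:M'\to F$. The following description is classical.

\begin{lemma}\label{ldef}
We have $R=\lim_NR_N$. Over $R_N$, compatibly in $N$,
\begin{equation}\label{epush}
\GG=(F\times M)/\{(w(m),m)\mid m\in M'\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $D$ be an Artinian local ring with residue field $k$. A deformation of $G$ to $D$ consists of a deformation $F_D$ of $G_0$ and an extension of the unique lift of $G_{et}$ by $F_D$. We use Drinfeld's rigidity lemma \cite[Lemma 1.1.3]{katz}. It says that reduction to $k$ is injective on homomorphisms of $p$-divisible groups over $D$, and that every homomorphism over $k$ lifts after multiplication by a power of $p$. Hence $\Hom(G_{et},F_D)=0$. Also, $\Ext^1(G_{et},F_D)$ is $p$-power torsion, since every extension splits over $k$. The exact sequences
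$$0\to T/p^NT\to T[1/p]/p^NT\to G_{et}\to0,$$
in which the surjection can be identified with $p^N:G_{et}\to G_{et}$, now give
$$\Ext^1(G_{et},F_D)=\colim_N\Hom(T/p^NT,F_D).$$
We choose the sign so that $w$ corresponds to the pushout along $-w$. Thus $\Spf R=\colim\Spf R_N$, and restricting the pushout to $G_{et}[p^r]$ gives \eqref{epush}.
\end{proof}

\section{Barsotti-Tate cohomology from Morava $E$-theory}\label{sbt}

Fix $N$, and choose a finite Galois extension $k'/k$, with group $\Gamma$, over which $M$ is constant. (If $G_{et}$ is constant, one can take $k'=k$ and ignore $\Gamma$ throughout.) By the Goerss-Hopkins-Miller theorem \cite[Section 7]{gh}, there is an $E_\infty$-ring $E_{k'}$, functorial in $k'$, with coefficients $W(k')\otimes_{W(k)}R_0[u^{\pm1}]$ and formal group $F$. For a finite abelian $p$-group $\Lambda$, the ring $E_{k'}^*(B\Lambda)$ is even and finite free over the coefficients, and the Chern classes $c_1$ of characters give an isomorphism
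\begin{equation}\label{ehkr}
\Spf E_{k'}^0(B\Lambda)=\Hom(\Lambda^*,F)
\end{equation}
over $E_{k'}^0$; see \cite[Section 5]{hkr}.

For each homomorphism $\sigma:A^*\to M/M'$, put
$$M_\sigma=\{(\alpha,q)\in A^*\times M\mid\sigma(\alpha)=q+M'\},\qquad\Lambda_\sigma=M_\sigma^*.$$
Thus $\Lambda_\sigma$ is a quotient of $A\times M^*$. Let $H_\sigma\subseteq A$ be the annihilator of $\ker\sigma$. The inclusion $\ker\sigma\times0\subseteq M_\sigma$ is dual to a homomorphism $\Lambda_\sigma\to A/H_\sigma$.

Through its action on $M$, the group $\Gamma$ acts strictly on the finite groupoid $\coprod_\sigma B\Lambda_\sigma$, and the functor from this groupoid to $\coprod_{H\subseteq A}B(A/H)$ is invariant. So the homotopy quotient by $\Gamma$ is a groupoid $\Pi$ with functors
$$\coprod_{H\subseteq A}B(A/H)\longleftarrow\Pi\longrightarrow B\Gamma.$$
Pulling back geometric fixed points along the first functor gives
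$$\Psi:\mathrm{Sp}^A\to\Fun(\Pi,\mathrm{Sp}),\qquad\Psi(X)(\sigma)=\Phi^{H_\sigma}X.$$
This functor is symmetric monoidal and preserves colimits. It therefore has a lax symmetric monoidal right adjoint $\Psi_*$ \cite[Corollary 7.3.2.7]{ha}. Pulling back along the second functor makes $E_{k'}$ a commutative algebra in $\Fun(\Pi,\mathrm{Sp})$. We define the $A$-equivariant $E_\infty$-ring
$$\cR_N=\Psi_*E_{k'}.$$

By adjunction, the spectrum of $A$-maps from $X$ to $\cR_N$ is
$$\Big(\prod_\sigma\map\big((\Phi^{H_\sigma}X)_{h\Lambda_\sigma},E_{k'}\big)\Big)^{h\Gamma}.$$
The homotopy groups of the product are $W(k')$-modules with a semilinear action of $\Gamma$. By Galois descent, such modules are extended from their invariants and have no higher cohomology. Hence there is a $\Gamma$-equivariant multiplicative isomorphism
\begin{equation}\label{eform}
W(k')\otimes_{W(k)}\cR_N^*(X)=\prod_\sigma E_{k'}^*\big((\Phi^{H_\sigma}X)_{h\Lambda_\sigma}\big).
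\end{equation}

Enlarging $k'$ induces a map of $E_\infty$-rings, which is an equivalence by \eqref{eform}. Increasing $N$ induces inclusions of the groups $\Lambda_\sigma$, compatible with $\Gamma$ and with the maps to $A/H_\sigma$. Thus we obtain a tower of $E_\infty$-rings $\cR_{N+1}\to\cR_N$, and we put
$$\cR=\lim_N\cR_N.$$

\begin{theorem}\label{tbt}
The $\Z/p^r$-equivariant $E_\infty$-ring $\cR$ has coefficients $\cO_{\widetilde G[p^r]}[u^{\pm1}]$. It is complex-oriented, and its equivariant formal group law is that of $(\GG,z)$.
\end{theorem}

\begin{proof}
For finite $X$, each $\cR_N^i(X)$ is a finitely generated $R_0$-module. Indeed, it suffices to check this on orbits, where \eqref{eform} is a finite product of rings $E_{k'}^*(B\Lambda)$. Finitely generated modules over a complete Noetherian local ring are linearly compact, so their towers have no $\lim^1$ \cite[Section 7]{jensen}. Therefore
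\begin{equation}\label{elim}
\cR^*(X)=\lim_N\cR_N^*(X)\qquad\text{for finite }X.
\end{equation}

We first compute the coefficients. For $X$ a point, \eqref{eform} is even. By \eqref{ehkr}, its $\sigma$-th factor in degree $0$ classifies homomorphisms $f:M_\sigma\to F$. By \eqref{epush}, such an $f$ is the same as a homomorphism $w:M'\to F$ together with a lift $\phi:A^*\to\GG$ of $\sigma$. The correspondence is
\begin{equation}\label{ecorr}
w(m)=f(1,m),\qquad\phi(\alpha)=[f(\alpha,q),q]\quad\text{for }(\alpha,q)\in M_\sigma.
\end{equation}
So the product over $\sigma$ is the ring of functions on $\Hom(A^*,\GG)=\widetilde G[p^r]$ over $W(k')\otimes_{W(k)}R_N$. This identification commutes with $\Gamma$ and with changing $N$. Taking invariants, we find that $\cR_N$ has coefficients $(S_r\otimes_RR_N)[u^{\pm1}]$. Since $S_r$ is finite free over $R$, Lemma \ref{ldef} and \eqref{elim} show that $\cR$ has coefficients $S_r[u^{\pm1}]$.

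By Lemma \ref{lrec}, it remains to construct a Chern class. Let $L$ be a line bundle on a finite $A$-CW complex $X$. The space $X^{H_\sigma}$ is a disjoint union of open and closed $A$-subspaces, on each of which $H_\sigma$ acts on $L$ through the restriction of some $\alpha\in A^*$. The element $\sigma(\alpha)$ depends only on this restriction. Choose $q\in M$ with $(\alpha,q)\in M_\sigma$, and view $q$ as a character of $M^*$. The kernel of $A\times M^*\to\Lambda_\sigma$ projects into $H_\sigma$ and is killed by $(\alpha,q)$. So on this subspace, $L\otimes q$ is a $\Lambda_\sigma$-equivariant bundle, and it has a Borel Chern class $c_1(L\otimes q)$, which is a point of $F$. In the $\sigma$-th factor of \eqref{eform}, we put
\begin{equation}\label{ecbt}
c(L)=[c_1(L\otimes q),q],
\end{equation}
a point of the group \eqref{epush}.

Replacing $q$ by $q+m$ with $m\in M'$ adds $[w(m),m]=0$. Hence \eqref{ecbt} is independent of choices. It is therefore natural, additive in $L$, invariant under $\Gamma$, and compatible with changing $k'$ and $N$. By \eqref{eform} and \eqref{elim}, it defines an $R$-algebra map $\cO\to\cR^0(X)$. This map sends $[p^r]^*z$ to $z(c(L^{p^r}))$, which is nilpotent by \eqref{enil}, so it is a point of $\GG(\cR^0(X))$. Over a point, $c(\alpha)=\phi(\alpha)$ by \eqref{ecorr}. This proves (C1).

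Condition (C2) can be checked on each factor of \eqref{eform}. If $\alpha$ is trivial on $H_\sigma$, we may take $q=0$ for the bundle $\gamma$ on $\PP(1\oplus\alpha)$. Since $z$ restricts to a coordinate on $F$, the class $\theta_\alpha$ is then an ordinary Thom class. If $\alpha$ is non-trivial on $H_\sigma$, then $\Phi^{H_\sigma}S^\alpha=S^0$, and $\theta_\alpha$ acts by $z(\phi(\alpha))$. The point $\phi(\alpha)$ lies over $\sigma(\alpha)\neq0$ in the \'etale quotient, so it is disjoint from the zero section. Thus $z(\phi(\alpha))$ is a unit.
\end{proof}

\noindent
{\bf Comment:} When $G_{et}=(\Q_p/\Z_p)^d$, the union over $N$ of the groups $\Lambda_\sigma$ is a pushout $A\oplus_{\Z_p^d}\Q_p^d$. On an $A$-space $X$, the theory $\cR^*(X)$ is then the Morava $E$-cohomology of Stapleton's space $\mathrm{Twist}_d(X)$ \cite{stap}. For $d=1$, we have $R=R_0[[w]]$, and \eqref{ecorr} recovers the familiar formula
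$$\cO_{\widetilde G[p^r]}=\prod_{i=0}^{p^r-1}R_0[[w,x]]/([p^r]x-[i]w).$$

\end{document}
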